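\documentclass[10pt,reqno]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{definition}[theorem]{DEFINITION}
\newtheorem*{main}{THEOREM}
\newtheorem*{restateA}{THEOREM 2.2}
\newtheorem*{restateB}{THEOREM 3.1}
\theoremstyle{definition}
\newtheorem{example}[theorem]{EXAMPLE}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Ks}{\mathscr K}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\iq}{\mathbf i}
\newcommand{\jq}{\mathbf j}
\newcommand{\kq}{\mathbf k}
\newcommand{\Span}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hopf}{Hopf}
\DeclareMathOperator{\Int}{Int}

\begin{document}
\setcounter{section}{-1}

\title[Rudolph's splitting by winding numbers]
{Rudolph's splitting of the Milnor number of a fibered link:
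a proof by winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction; summary of results}

Rudolph \cite{Rudolph} attaches to each fibered link $\Ks=(S^3,K)$ a
field $S_\Ks$ of oriented $2$-planes in $\RR^4$, defined along $S^3$.
Its homotopy class is recorded by two integers, $\lambda(\Ks)$ and
$\rho(\Ks)$. His main result relates them to the Milnor number
$\mu(\Ks)$, the first Betti number of a fiber surface $F$.

\begin{main}[Rudolph]
Every fibered link $\Ks$ in $S^3$ satisfies
$\lambda(\Ks)+\rho(\Ks)=\mu(\Ks)$.
\end{main}

This note gives a short proof, starting from the original definitions.
For each $Q\in S^3$, rotate $\RR^4=\CC^2$ so that $S_\Ks(Q)$ becomes the
first coordinate line, and let $h(Q)$ be the point to which this
rotation takes $Q$ itself. In \S1 the rotations are written in
quaternions, which shows at once that $h\colon S^3\to S^3$ has degree
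$1-\lambda(\Ks)-\rho(\Ks)$. In \S2 the degree is found a second time.

\begin{restateA}
The degree of $h$ is $\chi(F)$.
\end{restateA}

The reason is that $h$ pulls a tube around an unknot back to a tube
around $K$. Its degree is therefore that of a map of tori, and this is
the winding number of the outward normal along $\partial F$.

The proof is complete at that point. In \S3 I recover Rudolph's two
further formulas, which involve the invariants $\tau^\pm$ of a pair of
tangent plane fields.

\begin{restateB}
One has $\tau^+(\Ks)=-\lambda(\Ks)$ and $\tau^-(\Ks)=\rho(\Ks)-1$, and
hence $\tau^+(\Ks)-\tau^-(\Ks)=1-\mu(\Ks)$.
\end{restateB}

In \cite{Rudolph} these formulas come first. They are obtained by
braiding $K$, putting the open book in general position, and computing
Hopf invariants as linking numbers of preimage curves. Since $\rho$ is
$\lambda$ of the mirror image, the main theorem can also be stated as a
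formula for mirror images. In that form it was proved again by Hedden
\cite{Hedden}, for knots, from the symmetries of knot Floer homology,
and by Tagami \cite[Lemma 3.3]{Tagami}, from the Giroux--Goodman
stabilization theorem \cite{GG}. Closer to the present argument are the
degree formulas for $\mu$, discussed in \ref{earlier}. The proof below
uses the open book exactly as it is given, with no isotopy or
perturbation. Its only inputs are elementary properties of degree and
of the Hopf fibration, and the Poincar\'e--Hopf theorem for surfaces.

\section{Plane fields along $S^3$; the map $h$}

Identify $(z,w)\in\CC^2$ with the quaternion $z+w\jq$, so that
$\RR^4=\CC\oplus\CC\jq$ is oriented by $(1,\iq,\jq,\kq)$. Orient $S^3$
as the boundary of the unit ball, and let $S^2$ be the sphere of unit
pure quaternions. Let $G$ be the Grassmannian of oriented $2$-planes in
$\RR^4$. If $P=\Span{A,B}\in G$ has positive orthonormal basis $(A,B)$,
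put
\[
 l(P)=BA^{-1},\qquad r(P)=A^{-1}B .
\]
These are unit pure quaternions, unchanged when the basis is rotated in
$P$. They are the maps $l,r\colon G\to S^2$ of \cite{Rudolph}. Write $H$
for the Hopf invariant, normalized to be $1$ on the complex Hopf
fibration $\Hopf(q)=q^{-1}\iq q$. Two standard facts will be used.

\smallskip
(A) Every map $f\colon S^3\to S^2$ equals $\Hopf\circ\,a$ for some
$a\colon S^3\to S^3$, because principal circle bundles over $S^3$ are
trivial. Then $H(f)=\deg a$, because $H$ is a homomorphism on
$\pi_3(S^2)$.

(B) Degree is additive under pointwise multiplication of maps
$S^3\to S^3$, because the multiplication of a topological group induces
the addition of its homotopy groups.

\begin{lemma}\label{rotate}
For every continuous $P\colon S^3\to G$ there are rotations
$g_Q\in SO(4)$, continuous in $Q\in S^3$, such that $g_Q(P(Q))=\CC$ as
oriented planes, and such that the map $h(Q)=g_Q(Q)$ satisfies
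\[
 \deg h=1+H(l\circ P)-H(r\circ P).
\]
\end{lemma}

\begin{proof}
By (A), write $l\circ P=a^{-1}\iq a$ and $r\circ P=b^{-1}\iq b$, with
inverses taken pointwise. Put $g_Q(x)=a(Q)\,x\,b(Q)^{-1}$. By (B),
$\deg h=\deg a+1-\deg b$, which is the stated formula. A positive
orthonormal basis $(A,B)$ of $P(Q)$ satisfies
$B=(a^{-1}\iq a)A=A(b^{-1}\iq b)$, so
\[
 g_Q(B)=\iq\,g_Q(A)=g_Q(A)\,\iq .
\]
Thus $g_Q(A)$ commutes with $\iq$ and so lies in $\CC$, and
$(g_Q(A),g_Q(B))$ is a positive basis of $\CC$.
\end{proof}

\begin{remark}
The use of $x\mapsto axb^{-1}$ to describe $\pi_3(SO(4))$ is classical
\cite[\S22]{Steenrod}, and the two-integer index of a plane field goes
back to Hirzebruch and Hopf \cite{HH}. For fields tangent to $S^3$ the
formula in \ref{rotate} reduces to \cite[Lemma 1.3]{Rudolph}; see \S3.
\end{remark}

\section{The field of a fibered link; the degree of $h$}

Let $\Ks=(S^3,K)$ be a fibered link, with any open-book structure. Thus
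$K$ has a closed tubular neighborhood $N=K\times D^2$, with projection
$\psi\colon N\to D^2\subset\CC$, and the exterior
$E=S^3\setminus\Int N$ has a fibration $\varphi\colon E\to S^1$ which
fits smoothly with $\psi/|\psi|$ along $\partial N$. Let $U$ be the
normalized gradient of the resulting angular coordinate on
$S^3\setminus K$. As usual, the fibers of $\varphi$ are oriented with
$U$ as positive normal, and $K$ is oriented like the boundary
$K\times\{1\}$ of the fiber surface $F=\varphi^{-1}(1)$. Since $E$ is
connected and $\varphi$ maps a meridian homeomorphically onto $S^1$, the
surface $F$ is connected. Hence $\chi(F)=1-\mu(\Ks)$.

On $N$, let $V$ be the positive unit tangent to the curves
$K\times\{p\}$, and put $t=|\psi|$ and $s=(1-t^2)^{1/2}$. On
$N\setminus K$, let $Y=U\times V$, so that $(U,V,Y)$ is a positive
orthonormal frame of $S^3$. Along $\partial F$, the vector $Y$ is the
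inward normal of $F$. A product such as $tY$ extends continuously by
zero over $K$.

\begin{definition}[{\cite[1.1 and 1.4]{Rudolph}}]\label{field}
At $Q\in E$, let $S_\Ks(Q)$ be the oriented tangent plane of the fiber
of $\varphi$. At $Q\in N$, let $S_\Ks(Q)=\Span{V,\;tY-sQ}$. Put
\[
 \lambda(\Ks)=-H(l\circ S_\Ks),\qquad \rho(\Ks)=H(r\circ S_\Ks).
\]
\end{definition}

Let $g$ and $h$ be given by \ref{rotate} for $P=S_\Ks$. The
Poincar\'e--Hopf theorem \cite[\S6]{MilnorTop} will be used in the
following form: \emph{in any oriented trivialization of the tangent
bundle of a compact oriented surface, the total winding number of the
outward normal along the boundary is the Euler characteristic.} (Both
numbers equal the index sum of an extension of that normal with isolated
zeros.)

\begin{theorem}\label{degree}
The degree of $h$ is $\chi(F)$.
\end{theorem}

\begin{proof}
Resolve $Q$ along $S_\Ks(Q)$ and its orthogonal complement. On $E$ the
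vector $Q$ is orthogonal to $S_\Ks(Q)$, so $h(E)\subset\{0\}\times S^1$.
On $N$,
\[
 Q=s\,(sQ-tY)+t\,(tQ+sY),
\]
where $sQ-tY$ is a unit vector in $S_\Ks(Q)$ and, off $K$, $tQ+sY$ is a
unit vector orthogonal to $S_\Ks(Q)$. So $h=(s\alpha,t\beta)$ on $N$,
where the continuous maps $\alpha\colon N\to S^1$ and
$\beta\colon N\setminus K\to S^1$ are defined by
\[
 \alpha(Q)=g_Q(sQ-tY),\qquad \beta(Q)\,\jq=g_Q(tQ+sY).
\]

Put $c=1/\sqrt2$. Then $h$ maps the tube $\{t\le c\}$ around $K$ into
the tube $\{|w|\le c\}$ around the unknot $S^1\times\{0\}$, and the
outside of the first tube into the outside of the second. By naturality
of the Mayer--Vietoris boundary map, $\deg h$ is the total degree of the
map between the boundaries, which is
\[
 (\alpha,\beta)\colon\{t=c\}\to S^1\times S^1 .
\]
On the torus around a component $K_n$ of $K$, take the longitude
$\ell_n=K_n\times\{c\}$ and a meridian $m_n$ linking $K_n$ positively.
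The two factors of $S^1\times S^1$ are a longitude and a meridian of the
unknot, oriented by the same rule. The degree of a map of tori is its
determinant on first homology, so
\[
 \deg h=\sum_n\bigl(\deg(\alpha|\ell_n)\deg(\beta|m_n)
                   -\deg(\alpha|m_n)\deg(\beta|\ell_n)\bigr).
\]
Three winding numbers now finish the proof.

\smallskip
(1) $\deg(\alpha|m_n)=0$, because $\alpha$ extends over a meridional
disk.

\smallskip
(2) $\sum_n\deg(\alpha|\ell_n)=\chi(F)$. Indeed, slide the longitudes
out to $K\times\{1\}=\partial F$. There $\alpha=g_Q(-Y)$, and $-Y$ is
the outward normal of $F$. The maps $g_Q\colon T_QF\to\CC$, for
$Q\in F$, form an oriented trivialization of $TF$, so
Poincar\'e--Hopf applies.

\smallskip
(3) $\deg(\beta|m_n)=1$, because $Y$ points radially away from $K$. In
detail, $Y$ is the unit vector orthogonal to $V$ which $D\psi$ sends to
a positive multiple of $\psi$. Shrink $m_n$ to a point $Q_0\in K_n$
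through the circles $\{(Q_0,\varepsilon p):p\in S^1\}$. Let $\nu$ be the
oriented normal plane of $K$ in $S^3$ at $Q_0$. As $\varepsilon\to0$,
the vector $tQ+sY$ tends uniformly to the unit vector $y(p)$ in the
direction of $(D\psi|\nu)^{-1}(p)$, and so $\beta\jq$ tends to
$g_{Q_0}(y(p))$. The vector $y(p)$ goes once positively around $\nu$ as
the meridian goes once positively around $K$. The rotation $g_{Q_0}$
takes $S_\Ks(Q_0)=\Span{Q_0,V}$ to $\CC$ preserving orientation, so it
takes the oriented complement $\nu$ to $\CC\jq$ preserving orientation.
The winding number is therefore $1$.
\end{proof}

\begin{corollary}\label{sum}
Every fibered link $\Ks$ in $S^3$ satisfies
$\lambda(\Ks)+\rho(\Ks)=\mu(\Ks)$.
\end{corollary}

\begin{proof}
By \ref{rotate} and \ref{degree},
$1-\lambda(\Ks)-\rho(\Ks)=\deg h=\chi(F)=1-\mu(\Ks)$.
\end{proof}

\begin{remarks}\label{earlier}
(1) The idea of obtaining $1-\mu$ from the Poincar\'e--Hopf theorem on
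one fiber surface is Rudolph's \cite[2.3]{Rudolph}. He applies it to the
projection of the Hopf vector field, whose zeros must then be matched,
with signs, against the curves that compute the Hopf invariants.

(2) The idea of reading $\mu$ from the degree of a self-map of the
sphere is Milnor's \cite[\S7]{MilnorSing}. He uses the normalized
gradient of a complex polynomial and the Lefschetz fixed point theorem.
Real analytic counterparts are in \cite{Khim} and \cite{ADD}, and in the
work of Neumann and Rudolph \cite{NR1,NR2} the number $\pm\mu$ appears,
in all odd dimensions, as a coordinate of a homotopy class. (For their
approach to $\lambda$ through vector fields on $S^3$, see \cite{NR3}.)
One can also reach \ref{sum} along these lines, since by \ref{rotate}
the unit field $a^{-1}\jq b$ normal to $S_\Ks$ has degree
$\lambda+\rho$. One must then compare such a field with a gradient,
prove a degree formula by an index count in dimension three or four, and
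identify the space whose Euler characteristic results with a thickening
of $F$. Working with the position vector $Q$ removes these steps,
because its component in $S_\Ks$ vanishes outside $N$. This reduction to
tori is the contribution of the present note.
\end{remarks}

\section{The tangent fields; the invariants $\tau^\pm$}

Rudolph's fields $T^\pm_\Ks$ agree with $S_\Ks$ on $E$. On $N$ they are
the planes tangent to $S^3$ with positive unit normal $tU\pm sV$; off
$K$, these are $\Span{tV\mp sU,\;Y}$. By definition,
$\tau^\pm(\Ks)=H(l\circ T^\pm_\Ks)$.

\begin{theorem}\label{tau}
One has $\tau^+(\Ks)=-\lambda(\Ks)$ and $\tau^-(\Ks)=\rho(\Ks)-1$, and
hence $\tau^+(\Ks)-\tau^-(\Ks)=1-\mu(\Ks)$.
\end{theorem}

\begin{proof}
At $Q\in N\setminus K$ write $U=uQ$ and $V=vQ$, with $u,v$ orthonormal
pure quaternions. Then $Y=uvQ$. Using $u^2=v^2=-1$ and $uv=-vu$,
\begin{align*}
 l(S_\Ks)&=(tuv-s)(-v)=tu+sv,\\
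 l(T^+_\Ks)&=uv(-tv+su)=tu+sv,\\
 Q\,r(S_\Ks)\,Q^{-1}&=(-v)(tuv-s)=-tu+sv,\\
 Q\,r(T^-_\Ks)\,Q^{-1}&=(-tv-su)uv=-tu+sv.
\end{align*}
So $l\circ T^+_\Ks=l\circ S_\Ks$ and $r\circ T^-_\Ks=r\circ S_\Ks$ on
$N\setminus K$. The same holds on $K$ by continuity and on $E$ by
definition. This gives $\tau^+(\Ks)=-\lambda(\Ks)$ and
$H(r\circ T^-_\Ks)=\rho(\Ks)$.

Now apply \ref{rotate} to $P=T^-_\Ks$. Since $Q$ is always orthogonal to
$P(Q)$, the resulting map has image in the circle $\{0\}\times S^1$, and
so has degree $0$. Thus $0=1+\tau^-(\Ks)-\rho(\Ks)$. The last assertion
follows from \ref{sum}.
\end{proof}

\section{Examples}

\begin{example}
Here is a check on the signs. Let $f(z,w)=z^p+w^q$ with $p,q\ge1$, and
let $P=\ker Df$ along $S^3$. Then $P(Q)=\CC\,b(Q)$, where $b$ is the
unit vector in the direction of $(qw^{q-1},-pz^{p-1})$. In \ref{rotate}
we may take this $b$ and $a=1$. Then $h(Q)=Q\,b(Q)^{-1}$ has degree
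$1-(p-1)(q-1)$, which is the Euler characteristic of the fiber surface
of the $(p,q)$ torus link.
\end{example}

\begin{example}
Only one fiber of $\varphi$ entered the proof of \ref{degree}. Let $K$
be any oriented link, with neighborhood $N=K\times D^2$, and let
$F\subset E$ be a compact oriented surface with oriented boundary
$K\times\{1\}$. Suppose that $P\colon S^3\to G$ is a continuous field
which is given on $N$ by the formula of \ref{field}, is tangent to $S^3$
on $E$, and is the oriented tangent plane of $F$ along $F$. The same
proof gives
\[
 H(r\circ P)-H(l\circ P)=1-\chi(F),
\]
whether or not $K$ is fibered. I do not claim that in this generality
the two terms on the left are invariants of $K$.
\end{example}

\end{document}
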